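\documentclass[a4paper]{article}

\usepackage{amsmath,amssymb,amsthm,enumerate}

\newcommand{\mc}[1]{{\mathcal{#1}}}
\newcommand{\mf}[1]{{\mathfrak{#1}}}
\newcommand{\bb}[1]{{\mathbb{#1}}}
\DeclareMathOperator{\ran}{ran}

\numberwithin{equation}{section}
\swapnumbers
\theoremstyle{plain}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{corollary}[lemma]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[lemma]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[lemma]{Remark}

\begin{document}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}
\begin{flushleft}
{\Large\bf A short proof of the Spectral Theorem for definitizable normal operators on Krein spaces}
\\[6mm]
{\small\textbf{Abstract:} We give a short, self-contained construction of Kaltenb\"ack's functional calculus for a definitizable normal operator on a Krein space. The calculus is obtained by restricting a direct sum of two elementary ones: the Borel calculus on a Hilbert space and a polynomial calculus on a quotient vector space.}
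\end{flushleft}

\section{Introduction}

Let $N=A+iB$ be a bounded normal operator on a Krein space $(\mc K,[.,.])$, so that $A$ and $B$ are selfadjoint and commute. Following \cite{Ka15}, we say that $N$ is definitizable if there are nonzero real polynomials $p,q$ with
\begin{equation}\label{defin}
 [p(A)x,x]\geq 0,\qquad [q(B)x,x]\geq 0,\qquad x\in\mc K\,.
\end{equation}

The spectral function of a single definitizable selfadjoint operator is due to Langer \cite{La}; see also Jonas \cite{Jo}. Building on work of Dritschel \cite{Dr}, among others, Kaltenb\"ack and Pruckner \cite{KP} derived a functional calculus for such an operator from the spectral theorem in an auxiliary Hilbert space. The normal case was settled by Kaltenb\"ack \cite[Theorems 5.3 and 5.4]{Ka15}. He introduced a $*$-algebra $\mc F_N$ of bounded Borel functions carrying Taylor data at finitely many points, and extended $s\mapsto s(A,B)$ from the polynomials to a $*$-homomorphism $\phi\mapsto\phi(N)$ of $\mc F_N$ into the bicommutant $\{N,N^*\}''$. Definitizing polynomials in two variables were later admitted in \cite{Ka17}, and commuting tuples were treated in \cite{KS}.

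The proof in \cite{Ka15} uses three Hilbert spaces, attached to $p(A)$, $q(B)$ and $p(A)+q(B)$. It transfers spectral measures between them and expresses the connecting operators by spectral integrals. It then verifies by computation that $\phi(N)$ is independent of the choices made and multiplicative in $\phi$. In \cite{Ka17} the computations are organized by an auxiliary algebra modulo an ideal, but the transfer results and the product formulas remain.

This note proves the same theorem without these steps. Here is the plan. Put $h(z_1,z_2)=p(z_1)+q(z_2)$. We keep only one of the Hilbert spaces, a space $\mc V$ with an injection $T:\mc V\to\mc K$ such that $TT^*=h(A,B)$. On $\mc V$ the operator $N$ induces a normal operator with a spectral measure $E$. The new ingredient is the subspace
\[
 \mc L=T\big((\ker T^*T)^\perp\big)\subseteq\mc K\,,
\]
which need not be closed. It is small enough for
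\[
 \iota:\mc K\to\mc V\oplus(\mc K/\mc L),\qquad x\mapsto (T^*x,\;x+\mc L)\,,
\]
to be injective. It is also large enough for the action of $s(A,B)$ on $\mc K/\mc L$ to depend only on finitely many Taylor coefficients of $s$. Hence $\phi\in\mc F_N$ acts on both summands: on the first by integration against $E$, and on the second by any polynomial $s$ having the Taylor data of $\phi$. The one thing to check is that this action leaves $\iota(\mc K)$ invariant. Its restriction is
\[
 \phi(N)=s(A,B)+T\int_{\{h\neq0\}}\frac{\phi-s}{h}\,dE\;T^*\,,
\]
and, being a restriction, it is automatically independent of $s$ and multiplicative.

The embedding $T$, the class $\mc F_N$ and the idea of dividing $\phi-s$ by $h$ come from \cite{KP} and \cite{Ka15}. The preparatory Lemmas \ref{theta}, \ref{dom}, \ref{interp} and \ref{divide} are versions of known facts, and we prove them in full. Beyond elementary functional analysis we use only the spectral theorem in Hilbert space, Hermite interpolation in one variable and the Chinese Remainder Theorem.

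\section{A single embedding}

We fix $N$, $p$, $q$ as in \eqref{defin} and put $H:=p(A)+q(B)$. Commutants in $B(\mc K)$ are marked by a prime. Let $(\mc V,(.,.))$ be the Hilbert space obtained from $\mc K$ and the semidefinite product $[H.,.]$ by factoring out the null vectors and completing. The canonical map $\mc K\to\mc V$ is bounded and has dense range. We denote it by $T^*$ and its adjoint by $T$. Then $T$ is injective and $TT^*=H$. In particular, an operator $D\in B(\mc V)$ is determined by $TDT^*$.

The next statement is contained in \cite{KP}. It rests on the classical lemma of Krein and Reid on symmetrizable operators (see \cite{CG}, \cite{Lax}), whose standard proof we include.

\begin{lemma}\label{theta}
There is a unital $*$-homomorphism $\Theta:\{H\}'\to B(\mc V)$ with
\begin{equation}\label{inter}
 \Theta(C)T^*=T^*C,\qquad T\Theta(C)=CT,\qquad \Theta(H)=T^*T\,.
\end{equation}
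\end{lemma}
\begin{proof}
Let $C\in\{H\}'$ be selfadjoint, let $x\in\mc K$ and put $a_k:=\|T^*C^kx\|$. Then
\[
 a_k^2=(T^*C^{k-1}x,T^*C^{k+1}x)\leq a_{k-1}a_{k+1},\qquad k\geq1\,.
\]
If $a_1>0$, it follows that $a_0>0$ and $a_k\geq a_0(a_1/a_0)^k$. On the other hand $a_k=O(\|C\|^k)$, for any compatible Hilbert norm on $\mc K$. Thus $a_1\leq\|C\|a_0$.

Splitting into real and imaginary parts, we see that $T^*x\mapsto T^*Cx$ is well defined and bounded for every $C\in\{H\}'$. Let $\Theta(C)$ be its continuous extension. Clearly $\Theta$ is linear, unital and multiplicative, and $\Theta(H)=T^*T$. It preserves adjoints because $(T^*Cx,T^*y)=[HCx,y]=(T^*x,T^*C^*y)$. The second relation in \eqref{inter} is the adjoint of the first one for $C^*$.
\end{proof}

\section{An invariant subspace}

The operator $\Theta(N)=\Theta(A)+i\Theta(B)$ is normal on $\mc V$. Let $E$ be its spectral measure and $\sigma$ its spectrum, which is empty if $\mc V=\{0\}$. By taking real and imaginary parts we regard $\sigma$ as a subset of $\bb R^2\subseteq\bb C^2$. With $\mc P:=\bb C[z_1,z_2]$ we then have $\Theta(s(A,B))=\int s\,dE$ for $s\in\mc P$. We view $p=p(z_1)$, $q=q(z_2)$ and $h:=p+q$ as elements of $\mc P$, and set
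\[
 W:=\{w\in\bb C^2: p(w_1)=q(w_2)=0\},\qquad Z:=W\cap\bb R^2,\qquad \sigma_0:=\sigma\setminus Z\,.
\]
The set $W$ is finite. The following lemma combines a factorization in the manner of Douglas \cite{Do} with a form of \cite[Lemma 3.3]{Ka15}.

\begin{lemma}\label{dom}
There are contractions $D_1,D_2\in B(\mc V)$, commuting with $E$, such that $p(A)=TD_1T^*$ and $q(B)=TD_2T^*$. Moreover,
\begin{equation}\label{comp}
 \max(|p|,|q|)\leq|h|\leq2\max(|p|,|q|)\quad\text{on }\sigma\,.
\end{equation}
\end{lemma}
\begin{proof}
Since $0\leq[p(A)x,x]\leq\|T^*x\|^2$, there is an operator $0\leq D_1\leq I$ with $[p(A)x,y]=(D_1T^*x,T^*y)$, that is, $p(A)=TD_1T^*$. For $C\in\{A,B\}$ we have $TD_1\Theta(C)T^*=p(A)C=Cp(A)=T\Theta(C)D_1T^*$, so $D_1$ commutes with $E$.

Cancelling $T$ in $T\Theta(p(A))=p(A)T=TD_1T^*T$ gives $\int p\,dE=D_1\int h\,dE$. As $D_1$ is a contraction, $\int(h^2-p^2)\,dE\geq0$, whence $|p|\leq|h|$ on $\sigma$. The same argument applies to $q$. The upper bound in \eqref{comp} is trivial.
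\end{proof}

By \eqref{comp} the zeros of $h$ in $\sigma$ are exactly the points of $\sigma\cap Z$. Since $T^*T=\int h\,dE$, this yields $\ker T^*T=\ran E(Z)$. We define
\[
 \mc L:=T\big(\ker E(Z)\big)\,.
\]

\begin{proposition}\label{L}
The subspace $\mc L$ has the following properties.
\begin{enumerate}[$(i)$]
\item $\mc L\cap\ker T^*=\{0\}$.
\item $s(A,B)\mc L\subseteq\mc L$ for all $s\in\mc P$.
\item If $u,v\in\mc P$ vanish on $Z$, then $(up+vq)(A,B)$ maps $\mc K$ into $\mc L$.
\end{enumerate}
\end{proposition}
\begin{proof}
$(i)$ holds because $T^*T$ is injective on $\ker E(Z)$, and $(ii)$ holds because $s(A,B)T=T\int s\,dE$. For arbitrary $u,v\in\mc P$ we have
\begin{equation}\label{uv}
 (up+vq)(A,B)=T\Big(\int u\,dE\;D_1+\int v\,dE\;D_2\Big)T^*\,.
\end{equation}
If $u,v$ vanish on $Z$, both integrals map into $\ker E(Z)$. This gives $(iii)$.
\end{proof}

\section{The function class}

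We recall the class $\mc F_N$ of \cite{Ka15}, writing its local algebras as quotients of $\mc P$ in the spirit of \cite{Ka17}. For $w\in W$ let $m=m(w)$ and $n=n(w)$ be the multiplicities of $w_1$ and $w_2$ as zeros of $p$ and $q$. Consider the ideals
\[
 M_w:=\langle z_1-w_1,\,z_2-w_2\rangle,\qquad Q_w:=\langle(z_1-w_1)^m,\,(z_2-w_2)^n\rangle\,.
\]
Put $J_w:=M_wQ_w$ for $w\in Z$ and $J_w:=Q_w$ for $w\in W\setminus Z$, and let $\mf C(w):=\mc P/J_w$. An element $a\in\mf C(w)$ is described by the Taylor coefficients $a_{k,l}$ at $w$ of any representative. The indices are the pairs with $0\leq k<m$, $0\leq l<n$, supplemented by $(m,0)$ and $(0,n)$ if $w\in Z$. So $\mf C(w)$ is the algebra called $\mc A_{m,n}$ in \cite{Ka15} if $w\in Z$, and the one called $\mc B_{m,n}$ otherwise.

\begin{definition}\label{class}
Let $\mc M_N$ be the algebra, under pointwise operations, of all functions $\phi$ on $\sigma_0\cup W$ with $\phi(z)\in\bb C$ for $z\in\sigma_0$ and $\phi(w)\in\mf C(w)$ for $w\in W$. Its involution is given by
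\[
 \phi^\#(z):=\overline{\phi(z)},\quad z\in\sigma_0,\qquad
 \phi^\#(w)_{k,l}:=\overline{\phi(\bar w)_{k,l}},\quad w\in W\,,
\]
where $\bar w=(\bar w_1,\bar w_2)$. The class $\mc F_N$ consists of those $\phi\in\mc M_N$ which are bounded and Borel measurable on $\sigma_0$ and satisfy, for each $w\in\sigma\cap Z$,
\begin{multline}\label{growth}
 \phi(z)-\sum_{k<m,\;l<n}\phi(w)_{k,l}(z_1-w_1)^k(z_2-w_2)^l\\
 =O\big(\max(|z_1-w_1|^m,|z_2-w_2|^n)\big)\quad\text{for } z\in\sigma_0\text{ near }w\,.
\end{multline}
\end{definition}

A polynomial $s\in\mc P$ defines $s_N\in\mc M_N$ by $s_N:=s$ on $\sigma_0$ and $s_N(w):=s+J_w$ for $w\in W$. The map $s\mapsto s_N$ is a $*$-homomorphism, where $s^\#$ arises from $s$ by conjugating the coefficients. We say that $s$ \emph{interpolates} $\phi\in\mc M_N$ if $s_N=\phi$ on $W$. In contrast to \cite{Ka15}, we thus also match the entries with indices $(m,0)$ and $(0,n)$. The next two lemmas adapt \cite[Lemmas 4.8 and 5.1]{Ka15} to this choice.

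\begin{lemma}\label{interp}
Every $\phi\in\mc M_N$ is interpolated by some polynomial. Every $r\in\bigcap_{w\in W}Q_w$ can be written as $r=up+vq$ with $u,v\in\mc P$, and then
\begin{equation}\label{top}
 r_N(w)=u(w)\,p_N(w)+v(w)\,q_N(w),\qquad w\in Z\,,
\end{equation}
where $p_N(w)$ and $q_N(w)$ are linearly independent. In particular, if $r_N=0$ on $W$, then $u$ and $v$ vanish on $Z$.
\end{lemma}
\begin{proof}
The ideals $J_w$ contain powers of the distinct maximal ideals $M_w$. Hence they are pairwise comaximal, and the Chinese Remainder Theorem gives the first assertion.

Division with remainder yields $r=up+vq+r_0$ with $\deg_{z_1}r_0<\deg p$ and $\deg_{z_2}r_0<\deg q$. Since $p,q\in Q_w$, also $r_0$ lies in every $Q_w$. On polynomials obeying these degree bounds, the natural map to $\prod_{w\in W}\mc P/Q_w$ is the tensor product of the Hermite interpolation isomorphisms for $p$ and for $q$. Therefore $r_0=0$.

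For $w\in Z$ the polynomials $(u-u(w))p$ and $(v-v(w))q$ lie in $M_wQ_w$, which gives \eqref{top}. Finally, $p_N(w)$ has exactly one nonzero entry, with index $(m,0)$, and $q_N(w)$ has exactly one, with index $(0,n)$.
\end{proof}

\begin{lemma}\label{divide}
Let $s$ interpolate $\phi\in\mc M_N$. Then $\phi\in\mc F_N$ if and only if $g:=(\phi-s)/h$ is bounded and Borel measurable on $\sigma_0$. Consequently, $\mc F_N$ is a $*$-subalgebra of $\mc M_N$ containing $t_N$ for all $t\in\mc P$.
\end{lemma}
\begin{proof}
Near $w\in\sigma\cap Z$ the maximum in \eqref{growth} is comparable to $\max(|p|,|q|)$, and hence on $\sigma$ to $|h|$, by \eqref{comp}. The sum in \eqref{growth} may be replaced by $s$, because the two differ by an element of $Q_w$. So \eqref{growth} says precisely that $g$ is bounded near $w$. Moreover, $s$ and $h$ are bounded on the compact set $\sigma$, and $1/h$ is bounded on $\sigma$ outside any neighbourhood of $\sigma\cap Z$. This proves the equivalence.

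If $s,t$ interpolate $\phi,\psi\in\mc F_N$, then $st$ interpolates $\phi\psi$, and on $\sigma_0$ we have $\phi\psi-st=(\phi-s)\psi+s(\psi-t)$. Hence $\phi\psi\in\mc F_N$. The remaining assertions are immediate from the equivalence.
\end{proof}

\section{The functional calculus as a restriction}

For $\phi\in\mc F_N$ let $\phi_0$ be the scalar function which equals $\phi$ on $\sigma_0$ and $\phi(w)_{0,0}$ at $w\in W$. We let $\phi$ act on the vector space $\mc V\oplus(\mc K/\mc L)$, on which no topology is needed, by
\[
 \Pi(\phi)\,(f,\;x+\mc L):=\Big(\int\phi_0\,dE\;f,\;\;s(A,B)x+\mc L\Big)\,,
\]
where $s$ interpolates $\phi$. The second component does not depend on the representative $x$ by Proposition \ref{L}$(ii)$. It does not depend on $s$ by Lemma \ref{interp} and Proposition \ref{L}$(iii)$. The map $\Pi$ is an algebra homomorphism: so is $\phi\mapsto\phi_0$, and linear combinations and products of interpolating polynomials interpolate the corresponding combinations and products. By Proposition \ref{L}$(i)$ the linear map
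\[
 \iota:\mc K\to\mc V\oplus(\mc K/\mc L),\qquad \iota x:=(T^*x,\;x+\mc L)\,,
\]
is injective.

\begin{theorem}\label{main}
For each $\phi\in\mc F_N$ there is exactly one operator $\phi(N)$ on $\mc K$ with $\iota\,\phi(N)=\Pi(\phi)\,\iota$. For every $s$ interpolating $\phi$ it is given by
\begin{equation}\label{formula}
 \phi(N)=s(A,B)+T\int_{\sigma_0}\frac{\phi-s}{h}\,dE\;T^*\,.
\end{equation}
The map $\phi\mapsto\phi(N)$ is a $*$-homomorphism from $\mc F_N$ into $\{N,N^*\}''\subseteq B(\mc K)$, and $s_N(N)=s(A,B)$ for all $s\in\mc P$.
\end{theorem}
\begin{proof}
Let $G$ be the integral in \eqref{formula}, which is a bounded operator by Lemma \ref{divide}, and put $F:=s(A,B)+TGT^*$. Since $E(Z)G=0$, we have $Fx-s(A,B)x\in\mc L$ for all $x\in\mc K$. Since $T^*T=\int h\,dE$ and $s=\phi_0$ on $Z$, we also have
\begin{equation}\label{first}
 T^*F=\Big(\int s\,dE+\int_{\sigma_0}(\phi-s)\,dE\Big)T^*=\int\phi_0\,dE\;T^*\,.
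\end{equation}
These two facts say that $\iota F=\Pi(\phi)\iota$. As $\iota$ is injective, this equation determines $F$, and $\phi\mapsto\phi(N)$ inherits linearity and multiplicativity from $\Pi$. For instance,
\[
 \iota\,\phi(N)\psi(N)=\Pi(\phi)\Pi(\psi)\,\iota=\Pi(\phi\psi)\,\iota=\iota\,(\phi\psi)(N)\,.
\]

The rest can be read off from \eqref{formula}. For $\phi=s_N$ the integral vanishes. Since $s^\#$ interpolates $\phi^\#$ and $h$ is real on $\sigma$, taking adjoints gives $\phi(N)^*=\phi^\#(N)$. If $C\in\{N,N^*\}'=\{A,B\}'$, then $\Theta(C)$ commutes with $E$. Hence $CTGT^*=T\Theta(C)GT^*=TG\Theta(C)T^*=TGT^*C$, and $C$ commutes with $\phi(N)$.
\end{proof}

In \cite[Definition 5.2]{Ka15} the operator $\phi(N)$ is defined by the longer formula \eqref{long} below, in which $s$ need not match the two extra entries at the points of $Z$. The operators written there as $R_1R_1^*$ and $R_2R_2^*$ satisfy $TR_1R_1^*T^*=p(A)$ and $TR_2R_2^*T^*=q(B)$, so they are our $D_1$ and $D_2$. The uniqueness in Theorem \ref{main} shows that every instance of that formula gives our operator. Thus the two calculi coincide, and we also obtain \cite[Theorem 5.3]{Ka15}.

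\begin{corollary}\label{same}
Let $\phi\in\mc F_N$ and $s\in\mc P$ satisfy $\phi(w)-s_N(w)\in Q_w/J_w$ for all $w\in W$. Suppose that $\phi=s+hg$ on $\sigma_0$ with a bounded Borel function $g$, and that
\[
 \phi(w)=s_N(w)+g_1(w)\,p_N(w)+g_2(w)\,q_N(w),\qquad w\in\sigma\cap Z\,,
\]
with $g_1(w),g_2(w)\in\bb C$. Then
\begin{equation}\label{long}
 \phi(N)=s(A,B)+T\Big(\int_{\sigma_0}g\,dE+\sum_{w\in\sigma\cap Z}\big(g_1(w)D_1+g_2(w)D_2\big)E\{w\}\Big)T^*.
\end{equation}
\end{corollary}
\begin{proof}
Write the right hand side as $F=s(A,B)+TGT^*$. The sum over $w$ maps into $\ran E(Z)=\ker T^*T$, so \eqref{first} holds again. Let $t$ interpolate $\phi$. By Lemma \ref{interp} we have $t-s=up+vq$ with $u=g_1$ and $v=g_2$ on $\sigma\cap Z$. By \eqref{uv},
\[
 F-t(A,B)=T\Big(G-\int u\,dE\;D_1-\int v\,dE\;D_2\Big)T^*\,.
\]
The product of $E\{w\}$ with the bracket is zero for each $w\in Z$, so this operator maps into $\mc L$. Thus $\iota F=\Pi(\phi)\iota$, and $F=\phi(N)$.
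\end{proof}

The spectral consequences drawn in \cite{Ka15} follow much as they do there, with Lemma \ref{divide} replacing the direct estimate of reciprocals. Let $\kappa:=z_1+iz_2\in\mc P$, so that $\kappa_N(N)=N$, and put
\[
 \sigma_N:=\sigma\cup\{w\in W:\ \kappa(w),\kappa(\bar w)\in\sigma(N)\}\,.
\]

\begin{corollary}
For $\phi\in\mc F_N$ the operator $\phi(N)$ depends only on the restriction of $\phi$ to $\sigma_N$, and its spectrum lies in the closure of $\phi_0(\sigma_N)$. Moreover, $\sigma(N)=\kappa(\sigma_N)$.
\end{corollary}
\begin{proof}
For $w\in W\setminus\sigma$ let $e_w\in\mc F_N$ be the unit of $\mf C(w)$ at $w$ and zero elsewhere. The element $(\kappa-\kappa(w))_N\,e_w$ is nilpotent, so $(N-\kappa(w))^ke_w(N)=0$ for some $k$. Together with $e_w(N)^*=e_{\bar w}(N)$ this shows that $e_w(N)=0$ for $w\in W\setminus\sigma_N$. A function $\phi$ vanishing on $\sigma_N$ is the sum of the $\phi e_w$ over these $w$, and the first assertion follows.

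For the second it suffices, after subtracting a constant, to invert $\phi(N)$ when $|\phi_0|$ has a positive lower bound on $\sigma_N$. We may assume that $\phi(w)$ is the unit for $w\in W\setminus\sigma_N$. An element of $\mf C(w)$ is invertible if its $(0,0)$ entry is nonzero, so $\phi^{-1}$ exists in $\mc M_N$. Let $t$ interpolate it. Then $1_N-t_N\phi\in\mc F_N$ is interpolated by $0$. By Lemma \ref{divide} the function $(\phi^{-1}-t)/h=\phi^{-1}(1-t\phi)/h$ is bounded and measurable on $\sigma_0$. By the same lemma $\phi^{-1}\in\mc F_N$, and $\phi^{-1}(N)$ inverts $\phi(N)$.

The choice $\phi=\kappa_N$ gives $\sigma(N)\subseteq\kappa(\sigma_N)$, as $\sigma_N$ is compact. The reverse inclusion holds because $\Theta$ maps resolvents of $N$ to resolvents of $\Theta(N)$.
\end{proof}

\begin{remark}
Let $\Delta\subseteq\bb R^2$ be a Borel set whose boundary misses $\sigma\cap Z$. The element of $\mc M_N$ which takes the unit value at the points of $\Delta$ and vanishes elsewhere satisfies \eqref{growth} trivially. It is a selfadjoint idempotent in $\mc F_N$. Theorem \ref{main} turns it into a selfadjoint projection in $\{N,N^*\}''$, the spectral projection of $N$ for $\Delta$.
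\end{remark}

\end{document}
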